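# Weak Hopf algebras with positive bases and their positive R-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the positive bases of finite-dimensional regular weak Hopf algebras and, in the indecomposable case, all positive quasitriangular structures. This answers two questions of Aguiar and Andruskiewitsch. We also extend their classification of braidings from matched pairs to arbitrary morphisms of groupoids over a common base. Positivity of the antipode is not assumed. We prove that it is automatic, which settles a point left open by Lu, Yan and Zhu for ordinary Hopf algebras.

## 1. Introduction

All weak Hopf algebras are finite-dimensional over $\mathbb C$. Following [LYZ1], a basis is *nearly positive* if the unit, counit, product and coproduct have nonnegative structure constants. It is *positive* if the antipode does too. A tensor is *positive* if its coordinates are nonnegative. A weak Hopf algebra $H$ is *regular* if $S^2$ is the identity on its target subalgebra. It is *indecomposable* if it is not a direct sum of two nonzero weak Hopf algebras.

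### Known results

* Lu, Yan and Zhu showed that Hopf algebras with a positive basis come from matched pairs of groups [LYZ1], and classified their positive R-matrices [LYZ2]. Their proof uses positivity of the antipode. They remark that they know no finite-dimensional nearly positive basis which is not positive. Colazzo and Janssens [CJ] recently extended the classification of [LYZ1] to fields of characteristic zero.
* For a matched pair of groupoids $(\mathcal V,\mathcal H)$, Aguiar and Andruskiewitsch classified the braidings on its set-theoretic representations by *matched pairs of rotations* $(\xi,\eta)$ [AA, Theorem 4.5]. Each pair gives a positive R-matrix $\mathcal R_{\xi,\eta}$ on the weak Hopf algebra $\mathbb C(\mathcal V,\mathcal H)$ [AA, Theorem 5.9]. They asked whether these constructions give all positive bases and all positive R-matrices.
* Andruskiewitsch and Natale built weak Hopf algebras from double groupoids [AN1, AN2]. Some have noncommutative base, so matched pairs cannot give all positive bases. I know of no classification in the weak setting.
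* Nikshych [N2] classified the linear braidings of group-theoretical fusion categories. Commuting normal subgroups occur there, as they do below, but positivity is not considered.

### New results

**Theorem A.** Every nearly positive basis of a weak Hopf algebra is positive. A weak Hopf algebra with such a basis is semisimple and cosemisimple.

Let $i:E\to D$ and $j:F\to D$ be morphisms of finite groupoids which are the identity on objects and satisfy $D=j(F)i(E)$. The quadruples $(x,f,g,y)$ with $i(x)j(g)=j(f)i(y)$ form a double groupoid $T$. They are a positive basis of a weak Hopf algebra $\mathbb CT$. Section 2 recalls this algebra and defines certain abelian extensions of $T$, called *Fourier data*.

**Theorem B.** Let $B$ be a nearly positive basis of a weak Hopf algebra $H$. Up to positive rescaling of $B$, the following hold.

1. If $H$ is regular, then $(H,B)$ is the algebra of a Fourier datum with its Fourier basis. Conversely, every Fourier datum gives a regular weak Hopf algebra with a positive basis.
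2. If $H$ is regular and indecomposable, then $(H,B)\cong(\mathbb CT,T)$ for some $T$ as above.
3. $(H,B)$ comes from a matched pair of groupoids if and only if the support of $\Delta(1)$ is contained in that of $1\otimes1$.
4. In general there is an idempotent $e$ with $HeH=H$ such that $eHe$ is spanned by a subset of $B$. With an explicit modification of the coproduct, $eHe$ is a regular weak Hopf algebra having this subset as a positive basis.

Now let $j:F\to D$ be any morphism of groupoids, possibly infinite, which is the identity on objects. Let $\mathcal S(j)$ be the monoidal category of $D$-graded $F$-bisets (Section 6). Call a pair of morphisms $\xi,\eta:D\to F$ *admissible* if
$$\xi j=\eta j=\mathrm{id}_F,\qquad [\ker\xi,\ker\eta]=1\ \text{ at every object.}$$
For groups, this is a $\mathrm{cat}^1$-group in the sense of Loday [Lo].

**Theorem C.**

1. Braidings on $\mathcal S(j)$ correspond bijectively to admissible pairs.
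2. Positive quasitriangular structures on $\mathbb CT$ correspond bijectively to admissible pairs, by formula (9) below.
3. The positive quasitriangular structures on $\mathbb C(\mathcal V,\mathcal H)$ are exactly the $\mathcal R_{\xi,\eta}$.

The setting of [AA, Theorem 4.5] is the case $j:\mathcal H\to\mathcal V\bowtie\mathcal H$ of part 1. Part 3 is the converse of [AA, Theorem 5.9].

Non-regular algebras are described here only through the corner $eHe$. Positive R-matrices are not classified for Fourier data with nontrivial labels, all of which are decomposable.

## 2. The models

### 2.1. Weak Hopf algebras

We write $\Delta(h)=h_1\otimes h_2$, $\varepsilon_t(h)=\varepsilon(1_1h)1_2$ and $\varepsilon_s(h)=1_1\varepsilon(h1_2)$. The axioms are as in [AA, Definition 5.1]. The following facts are standard [BNS, NV].

* **(W1)** $S$ is a bijective algebra and coalgebra antihomomorphism, and $H^{op},H^{cop},H^*$ are weak Hopf algebras. The maps $\varepsilon_t,\varepsilon_s$ are idempotent. Their images $H_t,H_s$ are commuting subalgebras exchanged by $S$, and $\Delta(1)\in H_s\otimes H_t$.

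Below, $z,z'\in H_t$ and $y,y'\in H_s$.

* **(W2)** $\Delta(zhz')=zh_1z'\otimes h_2$ and $\Delta(yhy')=h_1\otimes yh_2y'$.
* **(W3)** $(1\otimes z)\Delta(h)=(Sz\otimes1)\Delta(h)$ and $\Delta(h)(1\otimes z)=\Delta(h)(S^{-1}z\otimes1)$.
* **(W4)** $S=\varepsilon_s$ on $H_t$, and $S=\varepsilon_t$ on $H_s$.
* **(W5)** The form $\varepsilon(zz')$ on $H_t$ is nondegenerate, with dual basis tensor $S(1_1)\otimes1_2$. Moreover $\varepsilon(zz')=\varepsilon(z'S^2z)$.
* **(W6)** $h_1\otimes\varepsilon_t(h_2)=1_1h\otimes1_2$ and $h_1\otimes\varepsilon_s(h_2)=h1_1\otimes S(1_2)$.

### 2.2. Slim double groupoids

Arrows are composed from left to right. Let $E,F$ be finite groupoids with object set $\mathcal P$. A *frame* is a square
$$\alpha=(\operatorname{top}\alpha,\ l(\alpha),\ r(\alpha),\ \operatorname{bot}\alpha)\in E\times F\times F\times E$$
with matching vertices $NW,NE,SW,SE$. Edges point rightwards or downwards.

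We write $\beta|\gamma$ for horizontal composition and $\beta/\gamma$ for vertical composition, with $\beta$ on top. The corresponding inverses are $\alpha^h$ and $\alpha^v$, and $\alpha^{-1}=(\alpha^h)^v$. We identify $x\in E$ with $(x,1,1,x)$ and $f\in F$ with $(1,f,f,1)$.

In this paper a *slim double groupoid* is a set $T$ of frames which contains $E$ and $F$, is closed under both compositions and both inverses, and satisfies the *filling condition*: any horizontal and vertical edges forming a corner belong to a frame of $T$.

An *array* $\left[\begin{smallmatrix}\beta&\gamma\\ \beta'&\gamma'\end{smallmatrix}\right]$ consists of four frames whose adjacent sides agree. Its *centre* is $SE(\beta)$. Let $n(P)$ be the number of frames in $T$ whose top and left sides are identities at $P$. We use the following results.

* **(T1)** [AN2, §1.4] The number of frames sharing with $\alpha$ the two sides at a given corner is $n(Q)$, where $Q$ is the opposite vertex of $\alpha$.
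* **(T2)** [AN2, §1.4] If $\alpha/\alpha'=\delta|\delta'$, there are arrays with row composites $\alpha,\alpha'$ and column composites $\delta,\delta'$. Their number is $n(Q)$, where $Q$ is the centre of any one of them.
* **(T3)** [AN3, Theorem 1(b)] Slim double groupoids are exactly the $T$ attached to factorizations $D=j(F)i(E)$.

### 2.3. The algebra of a cocycle pair

A *cocycle pair* on $T$ consists of normalized 2-cocycles $\sigma$ for vertical composition and $\tau$ for horizontal composition, with values of modulus one, such that for every array
$$\sigma(\beta|\gamma,\beta'|\gamma')\,\tau(\beta/\beta',\gamma/\gamma')=\tau(\beta,\gamma)\,\tau(\beta',\gamma')\,\sigma(\beta,\beta')\,\sigma(\gamma,\gamma').\tag{1}$$
Arrays of identity frames show that $\tau=1$ on pairs from $E$ and $\sigma=1$ on pairs from $F$.

On the vector space with basis $T$, define
$$\alpha\beta=\sigma(\alpha,\beta)\,\alpha/\beta,\qquad \Delta(\alpha)=\sum_{\beta|\gamma=\alpha}\frac{\tau(\beta,\gamma)}{n(NW\gamma)}\,\beta\otimes\gamma.\tag{2}$$
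Products of non-composable frames are zero. The unit is $\sum_{x\in E}x$. The counit is $n(NW\alpha)$ if $\alpha\in F$, and zero otherwise.

For $\sigma=\tau=1$ this is $\mathbb CT$. If also $n\equiv1$, then $T$ is the set of cells of a matched pair with $\mathcal V=E$ and $\mathcal H=F$, and $\mathbb CT=\mathbb C(\mathcal V,\mathcal H)$. The cell $(x,g)$ of [AA] is the frame $(x\triangleright g,\,x,\,x\triangleleft g,\,g)$.

The construction follows [AN1, AN2]. We verify it in our normalization.

**Proposition 2.1.** Formulas (2) define a regular weak Hopf algebra, with
$$S(\gamma)=\frac{n(NW\gamma)}{n(SW\gamma)}\,\sigma(\gamma,\gamma^v)\,\tau(\gamma^{-1},\gamma^v)\,\gamma^{-1}.$$

*Proof.* The algebra and coalgebra axioms follow from the cocycle identities. Multiplicativity of $\Delta$ follows from (1) and (T2).

We have $\beta|\gamma|\delta\in E$ if and only if $\gamma=\gamma'/\gamma''$ with $\beta|\gamma'\in E$ and $\gamma''|\delta\in E$, and this decomposition is unique [AN2, §1.2]. So $\Delta^{(2)}(1)$ and $(\Delta(1)\otimes1)(1\otimes\Delta(1))$ have the same terms. Both carry the weight $n(NE\beta)^{-1}n(NW\delta)^{-1}$. Their cocycle factors agree by (1), applied twice to the $2\times3$ array with rows $(\beta,\gamma',\operatorname{top}\delta)$ and $(\operatorname{bot}\beta,\gamma'',\delta)$. The other unit axiom follows by reflecting this array.

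The vectors $n(NW\alpha)\alpha^*$ satisfy (2) for the transposed double groupoid, with $\sigma$ and $\tau$ exchanged. The counit axioms therefore follow by duality.

Both $\alpha_1S(\alpha_2)$ and $\varepsilon_t(\alpha)$ vanish unless $\operatorname{bot}\alpha$ is an identity. Assume it is, and put $g=r(\alpha)$, $\kappa=\alpha/g^{-1}$ and $\rho=l(\alpha)/\alpha^v$. For $\beta|\gamma=\alpha$, apply (1) to $\left[\begin{smallmatrix}\beta&\gamma\\ \gamma^{-1}&\gamma^v\end{smallmatrix}\right]$, and use (T1) to count the $\gamma$ with a given top $x$. This gives the first formula below. The second is the definition of $\varepsilon_t$:
$$\alpha_1S(\alpha_2)=\sum_{x\in E,\ \delta|x=\kappa}\sigma(\alpha,g^{-1})\tau(\delta,x)\,\delta,\qquad 
\varepsilon_t(\alpha)=\sum_{x\in E,\ \delta|x=\kappa}\sigma(\rho,\alpha)\tau(\rho,\delta)\,\delta .$$
The cocycle identities give $\tau(\rho,\delta)=\tau(\delta,x)\tau(\rho,\kappa)$ and $\sigma(\alpha,g^{-1})\sigma(\kappa,g)=1$. Equation (1) for $\left[\begin{smallmatrix}\rho&\kappa\\ \alpha&g\end{smallmatrix}\right]$ gives $\tau(\rho,\kappa)\sigma(\rho,\alpha)\sigma(\kappa,g)=1$. Hence the two sums agree.

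The same computation, rotated by a half-turn, gives $S(\alpha_1)\alpha_2=\varepsilon_s(\alpha)$. There both sides carry the weight $n(NW\alpha)/n(SW\alpha)$.

The antilinear map $\gamma\mapsto\sigma(\gamma,\gamma^v)^{-1}\gamma^v$ is antimultiplicative. By (1), the antilinear map $\gamma\mapsto\tau(\gamma^h,\gamma)\gamma^h$ is multiplicative. The map $S$ is their composite times a multiplicative weight, so it is antimultiplicative. The first identity of (W6) holds in any weak bialgebra, and it gives $S(h_1)\varepsilon_t(h_2)=S(1_1h)1_2=S(h)$. Thus $S$ is an antipode.

Finally, (1) for $\left[\begin{smallmatrix}\gamma&\gamma^h\\ \gamma^v&\gamma^{-1}\end{smallmatrix}\right]$ gives
$$S^2\gamma=\frac{n(NW\gamma)\,n(SE\gamma)}{n(SW\gamma)\,n(NE\gamma)}\,\gamma .$$
The frames $\delta$ occurring in $H_t$ have an identity as right side. For these, $NE\delta=SE\delta$. Also $n(NW\delta)=n(SW\delta)$, by (T1) applied to $\delta$ and $\operatorname{top}\delta$. So $S^2\delta=\delta$. ∎

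### 2.4. Fourier data

Let $T$ be a slim double groupoid. Choose a finite abelian group $X_P$ for each vertex $P$. For each $\alpha\in T$ choose a subgroup
$$X_\alpha\le X_{NW\alpha}\times X_{NE\alpha}\times X_{SW\alpha}\times X_{SE\alpha}$$
which projects injectively to each factor. A *labelled frame* is a pair $(\alpha,\chi)$ with $\chi\in X_\alpha$. Its sides are edges with a label at each end. Labelled edges and frames are composed when the labels match.

A **Fourier datum** consists of these choices and a pair $(\sigma,\tau)$, subject to two conditions.

* The labelled frames form a slim double groupoid $\widetilde T$ on $\coprod_PX_P$, with $n(P,\chi)=n(P)$.
* $(\sigma,\tau)$ is a cocycle pair on $\widetilde T$. Over each composable pair of $T$, the relevant cocycle is a character of the group of composable labelled pairs.

Its algebra is given by (2) for $\widetilde T$. Its *Fourier basis* is
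$$b_{\alpha,a}=\sum_{\chi\in X_\alpha}a(\chi)\,(\alpha,\chi),\qquad \alpha\in T,\ a\in\widehat{X_\alpha}.$$

This basis is positive. Indeed, apply any structure map to basis vectors and fix the underlying frames in the result. That component is a positive constant times a character of a subgroup of the product of the label groups, extended by zero. Such a function is the average of the characters extending it. The counit is a positive multiple of $\sum_\chi a(\chi)\geq0$ on $F$, and is zero elsewhere. This proves the converse in Theorem B(1).

**Example.** Take $\mathcal P=\{P,Q\}$, with $E$ the coarse groupoid and $F$ discrete, so that $T=E$. Let $X_P=\mathbb Z/2$ and $X_Q=0$. Let $X_\alpha$ be the diagonal for the identity frame at $P$, and zero otherwise. Take $\sigma=\tau=1$. The algebra has dimension five. The coproducts of both basis vectors over $P$ contain $(P\to Q)\otimes(Q\to P)$. So this positive basis is not the set of boxes of any double groupoid.

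## 3. The base algebra

From now on $B$ is a nearly positive basis of $H$. We write $u\ge v$ if $u-v$ is positive. For positive $u,v$, we write $u\preceq v$ for inclusion of supports, and $u\sim v$ if $u=cv$ with $c>0$.

We use two elementary facts. A nonnegative matrix with nonnegative inverse is monomial. A positive-valued 2-cocycle on a finite groupoid is a coboundary, as one sees by averaging its logarithm.

**Lemma 3.1** (as in [LYZ1]). Suppose an algebra has a basis in which the product and unit are nonnegative. After rescaling, the support of $1$ consists of orthogonal idempotents with sum $1$. Each basis vector is fixed by exactly one of them on the left and exactly one on the right, and is killed by the others.

*Proof.* Rescale so that $1=\sum x$. Positivity and $\sum xb=b=\sum bx$ show that $xb$ and $bx$ are multiples of $b$. Hence $xx'=0$ for $x\ne x'$, and $x^2=x$. The rest follows. ∎

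**Lemma 3.2** (cf. [Fl]). The image of a nonnegative idempotent matrix $\pi$ has a basis whose nonnegative combinations are exactly the positive vectors in the image.

*Proof.* The cone of positive vectors in the image is generated by the columns $\pi(b)$. Let $v_1,\dots,v_m$ represent its extreme rays. Since $v_i=\pi(v_i)$, extremality gives a basis vector $b_i\preceq v_i$ with $\pi(b_i)\sim v_i$. If $b_i\preceq v_j$, extremality of $v_j$ gives $i=j$. So the $v_i$ are linearly independent. ∎

Apply Lemma 3.2 to $\varepsilon_t$, and let $K$ be the resulting basis of $H_t$. By Lemma 3.1, $K$ contains a set $\mathcal P$ of orthogonal idempotents, and each $k\in K$ has a start $s(k)$ and an end $t(k)$ in $\mathcal P$. By (W4) for $H$ and $H^{op}$, the maps $S^{\pm1}$ are positive on $H_t$ and $H_s$.

The tensor $S(1_1)\otimes1_2=(\varepsilon_t\otimes\varepsilon_t)\Delta(1)$ and the form in (W5) have mutually inverse nonnegative matrices. Hence there are a permutation $k\mapsto k'$ of $K$ and constants $c_k>0$ with
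$$S(1_1)\otimes1_2=\sum_kc_k\,k'\otimes k,\qquad \varepsilon(k\ell)=\delta_{\ell,k'}/c_k,\qquad \sum_kc_k\,k'k=1 .\tag{3}$$
By (W5), $S^2k\sim k''$. Since $kk'\neq0$ and $k'k''\ne0$, we get $s(k')=t(k)$ and $t(k')=S^2s(k)$.

**Lemma 3.3.** If $S^2$ fixes each element of $\mathcal P$, then after rescaling $K$ is a groupoid and $H_t=\mathbb CK$. Let $\theta(P)$ be the number of arrows starting at $P$. Then $H$ is regular if and only if $\varepsilon(P)=\theta(P)$ for all $P$.

*Proof.* By (3), each $k'k$ is a nonnegative multiple of $t(k)$, and for each $Q$ there is an $\ell$ with $\ell'\ell\sim Q$. Then $\ell''\ell'\ell\sim\ell''\neq0$. Hence $\ell''\ell'\sim s(\ell)$, and $\ell''=\ell$. Thus $\varepsilon(Q)\sim\varepsilon(\ell'\ell'')>0$. It follows that $Q'=Q$ for every $Q$, and that $\varepsilon$ vanishes on $K\setminus\mathcal P$.

For any $k$, the inequality $\varepsilon(kk')>0$ now gives $s(k)\preceq kk'$. So $kk'k\ne0$, and therefore $k'k\sim t(k)$. Applying this to $k'$ gives $k''=k$ and $kk'\sim s(k)$. Multiplication by $k$ thus has a positive inverse, so it is monomial. The rays of $K$ form a groupoid, and we can rescale away the positive 2-cocycle.

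Now $k'=k^{-1}$ and $c_k=1/\varepsilon(s(k))$. By (W5) and (3),
$$S^2k=\frac{\varepsilon(s(k))}{\varepsilon(t(k))}\,k,\qquad\sum_{t(k)=Q}\frac1{\varepsilon(s(k))}=1 .$$
The last assertion follows. ∎

**Proposition 3.4.** There is an idempotent $e$ as in Theorem B(4), with "nearly positive" in place of "positive". If the antipode of the resulting regular algebra is positive, so is that of $H$.

*Proof.* Let $p$ be the sum of the elements of $\mathcal P$ fixed by $S^2$. Put $\bar p=Sp$ and $e=p\bar p$. Since $e$ is a sum of idempotents from the support of $1$, a subset of $B$ spans $eHe$.

We have $k'k=0$ unless $S^2$ fixes $s(k)$. So (3) and its image under $S$ give
$$S(1_1)\,p\,1_2=1,\qquad 1_1\,\bar p\,S(1_2)=1.\tag{4}$$
Multiplying these, we get $1=\sum x_iey_i$, where $x_i,y_i$ are products of positive elements of $H_t$ and $H_s$. In particular $HeH=H$.

For $h\in eHe$ put $\Delta'(h)=(e\otimes e)\Delta(h)(e\otimes e)$. By (W2) and (W3),
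$$\Delta'(h)=h_1\otimes ph_2p=\bar ph_1\otimes h_2p=h_1\bar p\otimes ph_2 .$$
We check that $(eHe,\Delta',\varepsilon,S)$ is a weak Hopf algebra.

* The first expression gives coassociativity and the counit property.
* $\Delta'$ is multiplicative, since (W3) and (4) give $\Delta(1)(1\otimes p)\Delta(1)=\Delta(1)$.
* The weak unit axioms are inherited, since $ezeye=ezye=eyeze$ for $z\in H_t$ and $y\in H_s$.
* The two weak counit axioms follow from the second and third expressions.
* The counital maps are $\bar p\,\varepsilon_t$ and $p\,\varepsilon_s$. By (4), they equal $\bar ph_1\bar pS(h_2)$ and $pS(h_1)ph_2$, which gives the first two antipode axioms.
* By (W6) and (4), $pS(h_1)e\,\varepsilon_t(h_2)=pS(h)\bar p\,S(1_1)p1_2=S(h)$, which is the third.

The target subalgebra is $\bar p\,pH_tp$. The mutually inverse positive maps $z\mapsto\bar pz$ and $\varepsilon_t$ identify it with $pH_tp$. So Lemma 3.3 applies to $eHe$.

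In that algebra put $u=\sum_P\varepsilon(P)\theta(P)^{-1}P$. Then $S^2u=u$ and $S(1_1)u1_2=1$. For any invertible $u$ in the target subalgebra with these two properties, the maps
$$h\mapsto\Delta'(h)(1\otimes u),\qquad h\mapsto\varepsilon(hu^{-1}),\qquad h\mapsto u^{-1}S(h)u$$
define a weak Hopf algebra with the same target subalgebra [N1, Remark 3.7]. Our basis is nearly positive for it, and it is regular by Lemma 3.3.

If its antipode is positive, then $S$ is positive on $eHe$. Applying $S$ to $h=\sum x_i(ey_ihx_je)y_j$ shows that $S$ is positive on $H$. ∎

## 4. Boxes and frames

In this section $H$ is regular. We call the elements of $B$ *boxes*, and consider them up to positive scalars.

Put $\bar k=S(k^{-1})$. The map $k\mapsto\bar k$ is multiplicative, and for $k:P\to Q$,
$$\Delta(1)=\sum_{\ell\in K}\frac{\bar\ell\otimes\ell}{\theta(s(\ell))},\qquad(\bar k\otimes k)\Delta(h)=(1\otimes P)\Delta(h),\qquad\Delta(h)(\bar k\otimes k)=\Delta(h)(1\otimes Q).\tag{5}$$

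Let $E$ be the support of $1$, scaled to consist of idempotents. Let $F$ be the set of boxes with $\varepsilon>0$. Lemma 3.1 for $H$ gives each box $b$ two sides $\operatorname{top}b,\operatorname{bot}b\in E$, with $(\operatorname{top}b)\,b=b=b\,(\operatorname{bot}b)$. The same lemma for $H^*$ gives sides $l(b),r(b)\in F$, characterized by $l(b)\otimes b\preceq\Delta(b)$ and $b\otimes r(b)\preceq\Delta(b)$.

Each $P$ and each $\bar P$ is a sum of elements of $E$. So $b$ has four vertices $NW,NE,SW,SE\in\mathcal P$, defined respectively by
$$Pb=b,\qquad\bar Pb=b,\qquad bP=b,\qquad b\bar P=b.$$
An arrow $k:P\to Q$ *moves* these vertices from $Q$ to $P$, by the respective operations
$$b\mapsto kb,\qquad b\mapsto\bar kb,\qquad b\mapsto bk^{-1},\qquad b\mapsto b\bar k^{-1}.$$
These four actions commute. They have positive inverses, so they send boxes to boxes.

**Symmetry.** Passing to $H^{op}$ exchanges top and bottom, and passing to $H^{cop}$ exchanges left and right. The groupoids $K$ are identified by $k\mapsto k^{-1}$ and $k\mapsto\bar k$ respectively.

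Passing to $H^*$ reflects in the $NW$–$SE$ diagonal. To see this, note that $z\mapsto\varepsilon(z\,\cdot)$ is a positive bijection $H_t\to(H^*)_t$, with positive inverse since $z=\varepsilon(z1_1)1_2$. Put $k^\sharp=\varepsilon(k^{-1}\cdot)=\varepsilon(\bar k\,\cdot)$. Then $\overline{k^\sharp}=\varepsilon(\cdot\,k)=\varepsilon(\cdot\,\bar k^{-1})$, and (W2) gives, for $\phi\in H^*$,
$$k^\sharp\phi=\phi(k^{-1}\cdot),\quad \phi k^\sharp=\phi(\bar k\,\cdot),\quad\overline{k^\sharp}\phi=\phi(\cdot\,k),\quad\phi\overline{k^\sharp}=\phi(\cdot\,\bar k^{-1}).$$
So the moves on $H^*$ are contragredient to the reflected moves on $H$.

All three algebras are regular and have nearly positive bases. We may therefore apply any symmetry of the square to the statements below.

**Lemma 4.1.** $E$ and $F$ are groupoids on $\mathcal P$, with composition denoted $\circ$ and common identities $\Theta_P$. If $d\preceq bc$, the frame of $d$ is the vertical composite of those of $b$ and $c$. If $b\otimes c\preceq\Delta(d)$, it is the horizontal composite.

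There are morphisms $\partial:K\to E$ and $\partial:K\to F$ with the following property. Moving a vertex by $k$ multiplies a side starting there by $\partial k$ on the left, multiplies a side ending there by $(\partial k)^{-1}$ on the right, and fixes the other sides.

*Proof.* An element $x\in E$ runs from $NW(x)=SW(x)$ to $NE(x)=SE(x)$. If $x,y$ are composable, then $x\otimes y\preceq\Delta(1)=\sum_{z\in E}\Delta(z)$. The $\Delta(z)$ are positive orthogonal idempotents, so exactly one of them contains the idempotent $x\otimes y$. Define $x\circ y$ to be that $z$. The same reasoning with $\Delta^{(2)}$ proves associativity.

Suppose $b\otimes c\preceq\Delta(d)$. By (W3), $z=\operatorname{top}b\circ\operatorname{top}c$ is defined. We have $b\otimes c\preceq\Delta(zd)$, so $z=\operatorname{top}d$. This argument, its symmetric versions and Lemma 3.1 give the assertions on composite frames.

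By (W6), the map $h\otimes h'\mapsto h_1\otimes S(h_2)h'$ sends
$$\Delta(h)(1\otimes h')\ \longmapsto\ \sum_k\theta(s(k))^{-1}\,h\bar k\otimes\bar k^{-1}h'.\tag{6}$$
Hence $\Delta(b)(1\otimes c)\neq0$ whenever $SE(b)=NE(c)$. Taking $b=z$ and $c=y$ in $E$, we find that $x\circ y=z$ is solvable whenever $y$ and $z$ have the same end. By symmetry, $y\circ x=z$ is solvable whenever they have the same start. Every vertex is the start and the end of some edge, so $E$ is a groupoid. By symmetry so is $F$.

Since $\varepsilon(P)>0$, some $x\in E\cap F$ starts at $P$. It satisfies $x\otimes x\preceq\Delta(x)$, so it is the identity of $E$ at $P$. By symmetry it is also the identity of $F$.

For $k:P\to Q$, conjugation by $k$ carries the elements of $E$ starting at $Q$ to those starting at $P$. By (W2), $k(x\circ y)k^{-1}=(kxk^{-1})\circ y$. Thus $kyk^{-1}=\partial k\circ y$, where $\partial k=k\Theta_Qk^{-1}$. Likewise $\bar ky\bar k^{-1}=y\circ(\bar k\Theta_Q\bar k^{-1})$. Conjugating $\Theta_Q\otimes\Theta_Q\preceq\Delta(\Theta_Q)$ by $\bar k\otimes k$ and using (5) shows that $\bar k\Theta_Q\bar k^{-1}=(\partial k)^{-1}$. The statements for $F$ follow by symmetry. ∎

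Since $f\otimes f\preceq\Delta(f)$, an element $f\in F$ has frame $(1,f,f,1)$. Similarly $x\in E$ has frame $(x,1,1,x)$.

Let $A_P$ be the group of loops of $K$ at $P$ killed by both maps $\partial$. A move at $P$ preserves the frame if and only if it belongs to $A_P$. Put $n(P)=\theta(P)/|A_P|$. Proposition 4.6 will show that this agrees with the notation of Section 2.

Let $H_\alpha$ be the span of the boxes with frame $\alpha$, and let $\Delta_{\beta,\gamma}(h)$ be the component of $\Delta(h)$ in $H_\beta\otimes H_\gamma$.

**Lemma 4.2.** Moving the centre $Q$ of an array $\left[\begin{smallmatrix}\beta&\gamma\\ \beta'&\gamma'\end{smallmatrix}\right]$ produces exactly $n(Q)$ arrays. They have the same row and column composites, and the same product $\Delta_{\beta,\gamma}(h)\Delta_{\beta',\gamma'}(h')$.

*Proof.* The count and the assertion on composites follow from Lemma 4.1. By (5), a move multiplies the first factor on the right by $\bar k^{-1}\otimes k^{-1}$ and the second on the left by $\bar k\otimes k$. ∎

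The next lemma adapts the fact that a finite-dimensional Hopf algebra in characteristic zero has no nonzero primitive elements.

**Lemma 4.3.** The boxes with all four sides equal to $\Theta=\Theta_P$ are exactly the $a\Theta$ with $a\in A_P$. These are pairwise distinct.

*Proof.* They are distinct because $\varepsilon(\Theta)=\theta(P)$, while $0\le\varepsilon(a\Theta)\le\varepsilon(a)=0$ for $a\neq P$.

We have $a\Theta=\Theta a$. By symmetry, $\Theta$ has the same $A_P$-orbit $O$ under all four moves. The finite groups $\{a\Theta\}$ and $\{\bar a\Theta\}$ consist of positive multiples of the same boxes, so they are equal. Let $o$ be the average of this group.

Suppose a box $b\notin O$ has the same frame as $\Theta$. Then $v=obo$ is nonzero, positive and supported outside $O$. It satisfies $av=\bar av=v$ for $a\in A_P$.

Put $\delta=n(P)\Delta_{\Theta,\Theta}$ on the algebra $H_\Theta$. By Lemma 4.2,
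$$\delta(hh')\ge\delta(h)\delta(h')\qquad\text{for positive }h,h'\in H_\Theta.$$
By the counit property, the part of $\Delta(v)$ with first factor $\Theta$ is $\theta(P)^{-1}\Theta\otimes v$. Since $(a\otimes1)\Delta(v)=\Delta(v)$, the part with first factor in $O$ is $n(P)^{-1}o\otimes v$. Likewise the part with second factor in $O$ is $n(P)^{-1}v\otimes o$. These parts have disjoint supports. So $\delta(v)\ge o\otimes v+v\otimes o$, and for $m\geq1$,
$$\delta(v^{m+1})\ge(m+1)\,v\otimes v^m .$$
In the $\ell^1$-norm this gives $\|\delta\|\,\|v^{m+1}\|\ge(m+1)\|v\|\,\|v^m\|$. Thus $\|v^m\|$ grows faster than any exponential, which is impossible in a finite-dimensional algebra. ∎

**Lemma 4.4.** For a box $b$, the existence of a box $b'$ satisfying any one of the following conditions implies the same for the other three:
$$\operatorname{top}b\preceq bb',\qquad\operatorname{bot}b\preceq b'b,\qquad b\otimes b'\preceq\Delta(l(b)),\qquad b'\otimes b\preceq\Delta(r(b)).$$

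*Proof.* By symmetry it suffices to show that the third implies the first. Let $b\otimes c\preceq\Delta(f)$ with $f:P\to Q$ in $F$, and let $g$ be the inverse of $f$ in $F$. By the definition of composition in $F$, we have $\Theta_Q\preceq gf$. Therefore
$$\operatorname{bot}b\otimes\operatorname{bot}c\preceq\Delta(\Theta_Q)\preceq\Delta(g)\Delta(f),$$
so $(b\otimes c)\Delta(g)\ne0$. By Lemma 4.3,
$$(b\otimes c)\Delta(g)\preceq\Delta(fg)\preceq\sum_{a\in A_P}(a\otimes1)\Delta(1).$$
Hence some product $bb'$ contains a box occurring in some $a\bar k$. That box is $(\operatorname{top}b)a\bar k$. So $\operatorname{top}b\preceq b\,(b'\bar k^{-1}a^{-1})$. ∎

Call such boxes *invertible*. Elements of $E$ and $F$ are invertible, as are the boxes of Lemma 4.3. By a *horizontal product* of boxes we mean the product of the dual basis vectors. The following statements hold for both products.

* **(I1)** If two boxes are composable and one is invertible, their product is nonzero. For example, $\operatorname{bot}b\preceq b'b$ gives $c\preceq b'bc$.
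* **(I2)** If a product contains an invertible box, its factors are invertible. For example, $d\preceq bc$ and $\operatorname{top}d\preceq dd'$ give $\operatorname{top}b\preceq b(cd')$.
* **(I3)** Any horizontal and vertical edges forming a corner are sides of an invertible box. Indeed, if $f\in F$ and $y\in E$ have the same end, (6) gives $b\otimes c\preceq\Delta(f)$ with $\operatorname{bot}c=y$. Then $c$ is invertible and $r(c)=f$. The other corners follow by symmetry.

**Proposition 4.5.** Every box is invertible.

*Proof.* Suppose $b$ is not. Multiply it from below by an invertible box with left side $l(b)^{-1}$. Then multiply horizontally on the left by $(\operatorname{top}b)^{-1}\in E$. By (I1)–(I3), we may thus assume that $\operatorname{top}b=l(b)=\Theta_P$.

We claim that for every box $u$ with top $\Theta_P$, there is a non-invertible box $d$ with top $\Theta_P$ and $u^*d^*\ne0$. Choose an invertible $c$ with $\operatorname{top}c=\operatorname{bot}b$ and $l(c)=r(u)$. By (I1) there are boxes $w,d$ with $u\otimes c\preceq\Delta(w)$ and $d\preceq bc$. The box $d$ is not invertible, by (I2). Moreover
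$$u\otimes d\preceq(\Theta_P\otimes b)(u\otimes c)\preceq\Delta(bw),$$
which proves the claim.

Starting from $u_0=\Theta_P$, we obtain boxes $u_m,d_m$ with top $\Theta_P$, where $d_m$ is not invertible and $u_{m+1}^*\preceq u_m^*d_m^*$. Since $B$ is finite, $u_m=u_{m'}$ for some $m<m'$. Then $u_m^*\preceq u_m^*d^*$ for some box $d$ with $d^*\preceq d_m^*\cdots d_{m'-1}^*$. By (I2), $d$ is not invertible.

By Lemma 4.1, $d$ has frame $(1,f,f,1)$ for some $f\in F$. Its product with the box $f^{-1}$ is nonzero by (I1), and consists of invertible boxes by Lemma 4.3. This contradicts (I2). ∎

**Proposition 4.6.** Two boxes with the same sides at a corner differ by a move of the opposite vertex. The frames of boxes form a slim double groupoid $T$, whose counting function is $n(P)=\theta(P)/|A_P|$.

*Proof.* Let $b,c$ have the same top and left sides, and choose $b'$ with $\operatorname{top}b\preceq bb'$. Then $c\preceq bb'c$, so $c\preceq bw$ for some box $w$. By Lemma 4.1, $l(w)$ is an identity $\Theta$. Since $w$ is invertible, $w\otimes w'\preceq\Delta(\Theta)\preceq\Delta(1)$ for some $w'$. Hence $w\preceq\bar k$ for some $k$, and $c\sim b\bar k$. The other corners follow by symmetry.

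By Proposition 4.5 and (I1), $T$ is closed under inverses and composition. The filling condition is (I3). The frames whose top and left sides are identities at $P$ form one orbit under moves of $SE$, and this orbit has $\theta(P)/|A_P|$ elements. ∎

## 5. Proofs of Theorems A and B

In Steps 1–3, $H$ is regular.

### Step 1: labels

The groups $A_P$ at the four vertices of $\alpha\in T$ act on $H_\alpha$ by commuting positive monomial representations. They generate a finite group, so after rescaling they permute the boxes. Each of the four is transitive, by Proposition 4.6.

Two commuting transitive permutation groups are regular, and each is the centralizer of the other. Applying this to each pair among our four groups shows that they have the same image, which is abelian and regular. By Lemma 4.3, $A_P$ acts faithfully on $H_{\Theta_P}$, so it is abelian.

Put $X_P=\widehat{A_P}$, and let $p_\chi\in\mathbb CA_P$ be the idempotent of $\chi$. The space $H_\alpha$ is a sum of eigenlines. Label an eigenvector $v$ by the four characters for which
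$$v=p_{\chi_{NW}}S(p_{\chi_{NE}})\;v\;p_{\chi_{SW}}S(p_{\chi_{SE}}).$$
The labels form a subgroup $X_\alpha$ which projects injectively to each factor. Let $\widetilde T$ be the set of labelled frames.

Choose a box $b_\alpha$ with each frame $\alpha$, taking the elements of $E$ and $F$ for their own frames. Write $b_\alpha=\sum_\chi v_{\alpha,\chi}$ as a sum of eigenvectors. The boxes with frame $\alpha$ are then the vectors $b_{\alpha,a}=\sum_\chi a(\chi)v_{\alpha,\chi}$ with $a\in\widehat{X_\alpha}$.

By (W2), (W3) and Lemma 4.1, the vectors $v$ satisfy formulas (2) for some functions $\sigma,\tau$ on composable labelled pairs. We set these functions equal to zero when the composite is not in $\widetilde T$. The vectors $n(NW\alpha)v_{\alpha,\chi}^*$ satisfy the same formulas with $\sigma$ and $\tau$ exchanged, and their sum over $\chi$ is a positive multiple of $b_\alpha^*$. So we may continue to argue by duality.

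### Step 2: normalization

For trivial labels, $v_{\alpha,1}$ is the average of the boxes with frame $\alpha$. By (I1), $\sigma$ and $\tau$ restrict to positive 2-cocycles on the trivially labelled copy of $T$. Rescale the $b_\alpha$ so that $\sigma=1$ there. Lemma 4.2, (T2) and multiplicativity of $\Delta$ then give
$$\tau(\beta/\beta',\gamma/\gamma')=\tau(\beta,\gamma)\,\tau(\beta',\gamma')\qquad\text{on }T.\tag{7}$$

Give $\gamma\in T$ the weight $\omega(\gamma)=n(NE\gamma)^{-1}n(SE\gamma)^{-1}$. Let $\varphi(\beta)$ be the weighted average of $\log\tau(\beta,\gamma)$ over all $\gamma$ with $l(\gamma)=r(\beta)$. Horizontal left translation preserves $\omega$, so averaging the cocycle identity gives
$$\log\tau(\beta,\gamma)=\varphi(\beta)+\varphi(\gamma)-\varphi(\beta|\gamma).$$

Suppose $\beta/\beta'$ is defined. Consider the vertically composable pairs $(\gamma,\gamma')$ with left sides $r(\beta)$ and $r(\beta')$, and give each the weight
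$$n(NE\gamma)^{-1}\,n(SE\gamma)^{-1}\,n(SE\gamma')^{-1}.$$
By (T1), this weight pushes forward to $\omega$ under each of the maps to $\gamma$, to $\gamma'$ and to $\gamma/\gamma'$. Averaging the logarithm of (7) therefore gives $\varphi(\beta/\beta')=\varphi(\beta)+\varphi(\beta')$.

Multiplying $b_\alpha$ by $\exp\varphi(\alpha)$ now makes $\sigma=\tau=1$ on $T$. For $x\in E$ this forces $b_x=x$. Hence $\sigma$ is normalized on all of $\widetilde T$. By duality $\tau$ is normalized, and the counit has the form given in §2.3.

Write $b_\alpha b_\beta=\sum_a\mu(a)\,b_{\alpha/\beta,a}$, where $\mu\ge0$. Comparing trivial labels gives $\sum_a\mu(a)=1$. A composable labelled pair over $(\alpha,\beta)$ is determined by the label $\chi$ of its composite. If $\chi\in X_{\alpha/\beta}$, the value of $\sigma$ on this pair is
$$\sum_a\mu(a)\,a(\chi).\tag{8}$$
Thus $|\sigma|\le1$, and dually $|\tau|\le1$.

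### Step 3: the labelled frames form a Fourier datum

*Edges.* For $x\in E$, the vectors $v_{x,\chi}$ are the nonzero idempotents $p_{\chi_{NW}}S(p_{\chi_{NE}})x$. They correspond to the labelled horizontal edges. If $x$ ends and $y$ starts at $P$, the component of $\Delta(1)$ in $H_x\otimes H_y$ is
$$\frac1{\theta(P)}\sum_{a\in A_P}\bar ax\otimes ay=\frac1{n(P)}\sum_{\chi\in X_P}S(p_\chi)x\otimes p_\chi y .$$
So labelled horizontal edges are closed under composition, and $\tau=1$ on them. By Lemma 4.3 and symmetry, the labels of $\Theta_P$ are the $(\chi,\chi,\chi,\chi)$ with $\chi\in X_P$. These supply the identities.

Let $y$ be a labelled horizontal edge, and let $\Theta$ be the labelled identity at its end. Apply (6) to $v_\Theta$ and $v_y$. The result has a component equal to a positive multiple of $v_\Theta\otimes v_y$. Hence $\Theta=\beta|\gamma$ for labelled frames with $\operatorname{bot}\gamma=y$, and $\operatorname{bot}\beta$ is an inverse of $y$.

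So the labelled horizontal edges form a groupoid. Dually the labelled vertical edges form a groupoid, and $\sigma=1$ on it.

*Frames.* Let $x$ and $f$ be labelled horizontal and vertical edges with the same start. Compare coefficients of $v_x\otimes v_{x^{-1}}$ in $\Delta(v_\Theta)=\Delta(v_f)\Delta(v_{f^{-1}})$. This gives
$$1=\frac1N\sum_\beta\tau(\beta,\beta^h)\,\tau(\beta^v,\beta^{-1})\,\sigma(\beta,\beta^v)\,\sigma(\beta^h,\beta^{-1}).$$
The sum is over the $\beta\in\widetilde T$ with top $x$ and left side $f$ for which $\beta^h,\beta^v,\beta^{-1}\in\widetilde T$. By (T1), $N$ is the number of frames of $T$ with the underlying top and left sides.

A label is determined by one corner, so the sum has at most $N$ terms. Each has modulus at most one. There must therefore be exactly $N$ terms, all equal to one. It follows that $\widetilde T$ has inverses and satisfies the filling condition, that $n(P,\chi)=n(P)$, and that $|\sigma(\beta,\beta^v)|=1$ for every $\beta\in\widetilde T$.

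For vertically composable $\beta,\gamma\in\widetilde T$, associativity shows that $v_\beta v_\gamma\neq0$ and that
$$\sigma(\beta^v,\beta)=\sigma(\beta,\gamma)\,\sigma(\beta^v,\beta/\gamma).$$
So $\beta/\gamma\in\widetilde T$ and $|\sigma(\beta,\gamma)|=1$. The dual statement holds for $\tau$. Thus $\widetilde T$ is a slim double groupoid, and $\sigma,\tau$ are cocycles of modulus one.

By (T2) and multiplicativity of $\Delta$, the left side of (1) is the average of its right side over all arrays with the given composites. All these numbers have modulus one, so they are equal. Hence (1) holds.

Similarly, (8) has modulus one, so it equals $a(\chi)$ for any fixed $a$ with $\mu(a)>0$. Thus $\sigma$ is a character over each composable pair of $T$, and dually so is $\tau$. This proves Theorem B(1).

### Step 4: the remaining assertions

The trivially labelled frames and the other labelled frames span complementary weak Hopf direct summands. If $H$ is indecomposable, the second summand is zero, so $H=\mathbb CT$. With (T3), this proves B(2).

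Suppose $\Delta(1)\preceq1\otimes1$, without assuming regularity. Then $H_t$ lies in the commutative algebra spanned by the support of $1$, so $H$ is regular by (W5). A positive element of finite order in a corner of that algebra is idempotent, so $K=\mathcal P$. All labels are therefore trivial and $n\equiv1$, which is the case of a matched pair. The converse is immediate from (2). This proves B(3).

Fourier bases are positive, so Proposition 3.4 gives B(4) and positivity of $S$. The algebra $eHe$ is a twisted groupoid algebra, hence semisimple. Since $HeH=H$, the algebra $H$ is Morita equivalent to it and is also semisimple. The same applies to $H^*$. This proves Theorem A. ∎

## 6. Braidings and positive R-matrices

An object of $\mathcal S(j)$ is a set with a degree map $u\mapsto|u|\in D$ and commuting left and right actions of $F$. The element $fug$ is defined when $j(f)|u|j(g)$ is, and has that degree. The tensor product consists of the pairs $u\otimes v$ with composable degrees, modulo $uf\otimes v=u\otimes fv$. Its degree is $|u||v|$.

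When $D$ and $F$ are finite, let $\mathcal C(j)$ be the analogous category of finite-dimensional vector spaces.

Write $[d]$ for the generator of the free object on one element of degree $d$. Every element of the tensor product of two free objects is uniquely a word $f[d]\,m\,[d']g$ with $f,m,g\in F$. Call a braiding on $\mathcal C(j)$ *positive* if it and its inverse are nonnegative in these bases of words.

**Proposition 6.1.** Braidings on $\mathcal S(j)$, and positive braidings on $\mathcal C(j)$, correspond bijectively to admissible pairs. For $|u|=d$ and $|v|=d'$, the braiding is
$$c(u\otimes v)=\eta(d)\,v\,\xi(d')^{-1}\eta(d)^{-1}\ \otimes\ u\,\xi(d').$$

*Proof.* A positive braiding is monomial on free objects. So in either case, for composable $d,d'$,
$$c([d]\otimes[d'])=\lambda\;f[d']\,m\,[d]g,$$
where $\lambda>0$ and $f,m,g\in F$ depend on $(d,d')$. In $\mathcal S(j)$ we have $\lambda=1$. By naturality the same formula holds for arbitrary homogeneous $u,v$.

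Apply it to $p[d]q\otimes q^{-1}[d']r$, with $p,q,r\in F$. Suppressing $j$ in the arguments, we get
$$f(pdq,q^{-1}d'r)=p\,f(d,d')\,q,\qquad g(pdq,q^{-1}d'r)=q^{-1}g(d,d')\,r,$$
and $\lambda$ is invariant under the same substitution.

Evaluate the hexagon $c_{X\otimes Y,Z}=(c_{X,Z}\otimes1)(1\otimes c_{Y,Z})$ on generators. It reads
$$\lambda_0\,f_0[d'']m_0[d][d']g_0=\lambda_1\lambda_2\;f_2[d'']m_2[d]\,(f_1g_2m_1)\,[d']g_1 .$$
Here the indices $0,1,2$ mean evaluation at $(dd',d'')$, $(d',d'')$ and $(df_1,d'')$.

From $g_0=g_1$ we see that $g(d,d')=\xi(d')$ depends only on $d'$. The other hexagon similarly gives $f(d,d')=\eta(d)$. From $f_1g_2m_1=1$ we get $m(d,d')=\xi(d')^{-1}\eta(d)^{-1}$.

The equality $f_0=f_2$ and the equivariance of $f$ give $\eta(dd')=\eta(d)\eta(d')$, and then $\eta j=\mathrm{id}$. Symmetrically, $\xi$ is a morphism with $\xi j=\mathrm{id}$.

Preservation of degrees says exactly that $j\eta(d)^{-1}\,d$ commutes with $d'\,j\xi(d')^{-1}$. These elements run through $\ker\eta$ and $\ker\xi$ at the common vertex. So $(\xi,\eta)$ is admissible.

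In the linear case, $\lambda_0=\lambda_1\lambda_2$ shows that $\lambda(\cdot,d'')$ is a homomorphism from a finite vertex group of $\ker\eta$ to $\mathbb R_{>0}$. It is therefore trivial there. Invariance then gives $\lambda\equiv1$.

Conversely, for an admissible pair these same identities show that $c$ is well defined, preserves degrees and actions, and satisfies both hexagons. It is clearly natural. The object $X\otimes Y$ is generated by the $u\otimes v$ with $|u|\in\ker\eta$ and $|v|\in\ker\xi$, and on these $c(u\otimes v)=v\otimes u$. So the map attached to the pair $(\eta,\xi)$ is inverse to $c$. Finally, the values of $c$ on free objects determine $\xi$ and $\eta$. ∎

This proves Theorem C(1).

Now let $T$ come from $D=j(F)i(E)$, and put $H=\mathbb CT$. For $V\in\mathcal C(j)$ set $\Phi V=\bigoplus_{x\in E}V_{i(x)}$. Let the frame $(x,f,g,y)$ map the summand $y$ to the summand $x$ by $v\mapsto fvg^{-1}$, and kill the other summands.

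The vertical groupoid of $T$ maps fully faithfully to the groupoid of the two-sided action of $F$ on $D$, and its image meets every orbit. So $\Phi$ is an equivalence from $\mathcal C(j)$ to the category of finite-dimensional $H$-modules. It sends the free object on $i(x)$ to $Hx$, matching words with frames. Every free object is isomorphic to one of these by a bijection of words.

**Lemma 6.2.** $\Phi$ is a monoidal equivalence. On free objects, its tensor structure and the inverse of that structure are positive.

*Proof.* Define $J:\Phi V\otimes_{\mathbb C}\Phi W\to\Phi(V\otimes W)$ as follows. For $u,v$ in the summands $x,y$, let $J(u\otimes v)$ be the class of $u\otimes v$ in the summand $xy$, or zero if $xy$ is undefined.

Let $\alpha$ have bottom $xy$. By (T1), the weights in (2) of the decompositions $\beta|\gamma=\alpha$ with $\operatorname{bot}\beta=x$ add up to one. For each of them, $J(\beta u\otimes\gamma v)=\alpha J(u\otimes v)$. Hence $J\circ\Delta(\alpha)=\alpha\circ J$.

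Fix $z\in E$. The factorizations $z=xy$ form a groupoid. Its arrows from $(x,y)$ to $(x',y')$ are the $m\in F$ with $i(x')=i(x)j(m)^{-1}$, and they act by $u\otimes v\mapsto um^{-1}\otimes mv$. The operator $\Delta(1)$ averages over this groupoid, so its image is identified with the coinvariants.

Since $D=i(E)j(F)$, this groupoid is equivalent to the analogous groupoid of all factorizations $i(z)=dd'$. The coinvariants of the latter are $(V\otimes W)_{i(z)}$. Thus $J$ restricts to an isomorphism on $\Delta(1)(\Phi V\otimes_{\mathbb C}\Phi W)$, which is the tensor product of $H$-modules.

The maps $J$ are associative, and an equivalence with an associative tensor structure preserves the unit. On free objects, $J$ sends basis tensors to words or to zero, and every word arises in this way. Its inverse sends $J(u\otimes v)$ to the positive tensor $\Delta(1)(u\otimes v)$. ∎

*Proof of Theorem C(2).* Quasitriangular structures $R$ on $H$ correspond bijectively to braidings on its modules, by $c=\mathrm{flip}\circ R$. The inverse braiding is induced by $(S\otimes\mathrm{id})R$ [NTV, §5].

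Since $S$ is positive, $R$ is positive if and only if $c_{H,H}$ and its inverse are positive. By Lemma 6.2, this holds if and only if the corresponding braiding on $\mathcal C(j)$ is positive. Proposition 6.1 now gives the bijection.

To compute $R$, apply $J^{-1}$ to $c([ix]\otimes[iy])$ and flip. The result is
$$R=\sum_{\alpha,\beta}\frac{\alpha\otimes\beta}{n(NW\alpha)}.\tag{9}$$
The sum is over the pairs of frames for which $x=\operatorname{bot}\alpha$ and $y=\operatorname{bot}\beta$ are composable and
$$\operatorname{top}\beta\cdot\operatorname{top}\alpha=xy,\qquad l(\beta)=\eta(ix),\qquad r(\alpha)=\xi(iy)^{-1},\qquad r(\beta)=l(\alpha)\,\eta(ix)\,\xi(iy).$$
∎

*Proof of Theorem C(3).* Here $D=\mathcal V\bowtie\mathcal H$ and $n\equiv1$. By [AA, Lemma 4.2], the retractions $\xi,\eta$ restrict to rotations $\mathcal V\to\mathcal H$. In the notation of [AA], formula (9) becomes
$$R=\sum_{g,f}\bigl(\xi(f)^{-1}\triangleleft g^{-1},\,g\bigr)\otimes\bigl(\eta(g),\,f\bigr),$$
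summed over composable $g,f\in\mathcal V$. The condition on top edges in (9) reads
$$(\eta(g)\triangleright f)\,(\xi(f)^{-1}\triangleright g^{-1})^{-1}=gf .$$
This is the defining identity of a matched pair of rotations [AA, Definition 4.3]. So every positive quasitriangular structure is some $\mathcal R_{\xi,\eta}$. Conversely, each $\mathcal R_{\xi,\eta}$ is visibly positive, and is quasitriangular by [AA, Theorem 5.9]. ∎
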